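# The intensity measure and the pattern densities of skew Brownian permutons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borga, Holden, Sun and Yu computed the expected density of the Baxter permuton up to a constant, and proved that every pattern has positive density in a skew Brownian permuton. We strengthen both theorems. We give the expected density, with its constant, for all non-degenerate parameters. For an infinite family, which includes the semi-Baxter permuton, the integrand is elementary. We also show that the smallest density of a pattern of size $k$ is almost surely $\exp(-\Theta(k^3))$, while the smallest expected density is $\exp(-\Theta(k^2))$. Almost all patterns attain these orders.

## 1. Known and new results

Fix $\rho\in(-1,1)$ and $q\in(0,1)$, and let $\mu=\mu_{\rho,q}$ be the skew Brownian permuton of [Bo1]. The Baxter permuton is $\mu_{-1/2,1/2}$. Let $\Pi_n$ be the permutation formed by $n$ independent points sampled from $\mu$. The density of a pattern $w\in\mathfrak S_k$ is $\operatorname{occ}(w)=\mathbb P(\Pi_k=w\mid\mu)$. For two kernels $k,k'$ put

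$$I[k,k'](x,y)=\int_{\max(0,x+y-1)}^{\min(x,y)}\!\int_{\mathbb R_+^4}k(y-z,\ell_1,\ell_2)\,k'(z,\ell_2,\ell_3)\,k(x-z,\ell_3,\ell_4)\,k'(1+z-x-y,\ell_4,\ell_1)\,d\ell\,dz .$$

### Previous results

Borga, Holden, Sun and Yu [BHSY, Theorems 1.3 and 1.10] proved the following.

1. For the Baxter permuton, $\mathbb E\mu$ has density $c\,I[k,k]$, where $c$ is an unspecified constant and
$$k(t,x,r)=t^{-2}\Big[\big(\tfrac{3xr}{2t}-1\big)e^{-(x^2+r^2-xr)/2t}+e^{-(x+r)^2/2t}\Big].$$
2. For all $(\rho,q)$ and all $w$, $\operatorname{occ}(w)>0$ almost surely.

For other parameters, [BHSY] expresses the density through unevaluated laws of quantum disks and an unknown angle. Ang, Sun and Yu [ASY] determined this angle. They remark that the density can then "in principle be solved" using Ang, Remy, Sun and Zhu [ARSZ], but that the formula is rather involved. The explicit densities recorded in the recent survey [P] are the Baxter case and Maazoun's degenerate case $\rho=1$ [M]. I know of no quantitative version of statement 2.

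### The density for all parameters

Write $\rho=-\cos\phi$ with $\phi\in(0,\pi)$, and put $\lambda=\pi/\phi$. Let $\alpha,\beta>0$ be the unique solution of
$$\alpha+\beta=\pi-\phi,\qquad \frac{\sin\alpha}{\sin\beta}=\frac q{1-q}.$$
Let $S$ be the double sine function. It is meromorphic, and for $0<\operatorname{Re}z<2\pi+2\phi$ it is given by
$$\log S(z)=\int_0^\infty\Big(\frac{\sinh((\pi+\phi-z)y)}{2\sinh(\phi y)\sinh(\pi y)}-\frac{\pi+\phi-z}{2\pi\phi y}\Big)\frac{dy}y .$$
Put $G_a(\sigma,\tau)=\prod_{\pm,\pm}S(a\pm i\sigma\pm i\tau)$. We use throughout the variables
$$m=\sqrt{2s},\qquad u=m\cosh\sigma,\qquad v=m\cosh\tau,\qquad |\operatorname{Im}\sigma|,|\operatorname{Im}\tau|<\pi .$$
For $0<a<\pi$ define
$$N_a(s,u,v)=\frac{\sqrt\lambda\;m^{a/\phi-1}\,G_{\pi+a}(\sigma,\tau)}{S(2a)},\qquad R_a=\frac{N_a}{\sin\lambda a}.$$
If $\sin\lambda a=0$, put instead $R_a=\partial_aN_a/(\lambda\cos\lambda a)$.

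For small $\varepsilon>0$ let $\Sigma=\{1+z:|\arg z|\le\pi/2+\varepsilon\}$, and let $\mathcal C$ be its boundary, oriented upwards. For $t,x,r>0$ set
$$\kappa_a(t,x,r)=\frac1{(2\pi i)^3}\int_{\mathcal C^3}e^{st+ux+vr}R_a(s,u,v)\,ds\,du\,dv .$$

**Theorem 1.** The measure $\mathbb E\mu_{\rho,q}$ is equivalent to Lebesgue measure on $[0,1]^2$, with density
$$\frac{8\pi\sin\phi}{2^\lambda\,\Gamma(\lambda)}\;I[\kappa_\alpha,\kappa_\beta].$$

**Corollary 2.** Let $\phi=\pi/n$ and $\alpha=j\phi$, with integers $n\ge3$ and $1\le j\le n-2$. Then $\kappa_\alpha$ and $\kappa_\beta$ are elementary. With $c_l=\cos l\phi$, $g_l=e^{-(x^2+r^2-2c_lxr)/2t}$ and sums over $0\le l<2n$,
$$\kappa_\phi=\frac1{2\pi t^2}\sum_{l\text{ odd}}\Big((1-c_l^2)\frac{xr}t-c_l\Big)g_l,$$
$$\kappa_{2\phi}=\frac{x+r}{2\pi t^3\sin\phi}\sum_{l\text{ even}}(1-c_l)\Big((1-c_l^2)\frac{xr}t-1-2c_l\Big)g_l,$$
$$\kappa_{a+2\phi}=\frac{(\partial_x^2+\partial_r^2+2\cos a\,\partial_x\partial_r-2\sin^2\!a\,\partial_t)\,\kappa_a}{\sin a\,\sin(a+\phi)} .$$

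For $n=3$ this is statement 1, with $c=\sqrt3/(64\pi^3)$. The limit of uniform semi-Baxter permutations has $\rho=-\cos(\pi/5)$ and $q=1/2$ [Bo2]. Its expected density is therefore $\frac{\pi}{96}\sin(\pi/5)\,I[\kappa_{2\phi},\kappa_{2\phi}]$ with $n=5$.

### The order of the pattern densities

Below, $c$ and $C$ denote positive constants that depend only on $(\rho,q)$ and may change from line to line.

**Theorem 3.** There are sets $\mathcal G_k\subset\mathfrak S_k$ with $|\mathcal G_k|/k!\to1$ such that the following hold.

(a) Almost surely, for all large $k$,
$$\min_{w\in\mathfrak S_k}\operatorname{occ}(w)\ge e^{-Ck^3},\qquad\max_{w\in\mathcal G_k}\operatorname{occ}(w)\le e^{-ck^3}.$$

(b) For all large $k$,
$$\min_{w\in\mathfrak S_k}\mathbb E\operatorname{occ}(w)\ge e^{-Ck^2},\qquad\max_{w\in\mathcal G_k}\mathbb E\operatorname{occ}(w)\le e^{-ck^2}.$$

(c) With probability tending to $1$, the largest $k$ such that $\Pi_n$ contains every pattern of size $k$ lies between $c\sqrt{\log n}$ and $C\sqrt{\log n}$.

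Theorem 1 carries out the computation suggested in [ASY], and uses the results on Liouville quantum gravity quoted in §2.2. The proof of Theorem 3 is independent of it and uses no quantum gravity.

## 2. Proofs of Theorem 1 and Corollary 2

### 2.1 The explicit kernels

In the usual notation, $S(z)=S_b(z/2\pi b)$ with $b=\lambda^{-1/2}$. We use the standard identities
$$S(z+2\phi)=2\sin\tfrac z2\,S(z),\quad S(z+2\pi)=2\sin\tfrac{\lambda z}2\,S(z),\quad S(z)S(2\pi+2\phi-z)=1,\quad S(2\pi)=\sqrt\lambda .$$
The poles of $S$ lie in $(-\infty,0]$, and $S$ grows at most exponentially in vertical strips. The identities give

$$G_{a+2\phi}=4(\cosh^2\sigma+\cosh^2\tau-2\cos a\cosh\sigma\cosh\tau-\sin^2a)\,G_a,\tag{1}$$
$$G_{\pi+a}(\sigma+i\pi,\tau)-G_{\pi+a}(\sigma-i\pi,\tau)=-4i\sin(\lambda a)\sinh(\lambda\sigma)\,G_a(\sigma,\tau),\tag{2}$$
$$G_{\pi+\phi}=1,\qquad G_\pi=\frac1{2(\cosh\sigma+\cosh\tau)},\qquad G_\phi=\frac1{2(\cosh\lambda\sigma+\cosh\lambda\tau)}.\tag{3}$$

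For real $s,\sigma,\tau>0$ define
$$P_a(\tau,d\sigma)=\frac{2\sqrt\lambda}{\pi S(2a)}\,G_a(\sigma,\tau)\sinh\sigma\sinh\lambda\sigma\,d\sigma,\qquad f_a(x)=m^{a/\phi}\int_0^\infty e^{-mx\cosh\sigma}P_a(\tau,d\sigma).$$
Both are positive.

The hyperbolic Askey–Wilson integral of Ruijsenaars and Stokman [R, St] states that, for $\operatorname{Re}a_j>0$ and $\operatorname{Re}\sum a_j<2\pi+2\phi$,
$$\frac{2\sqrt\lambda}\pi\int_0^\infty\prod_{j=1}^4S(a_j+i\sigma)S(a_j-i\sigma)\,\sinh\sigma\sinh\lambda\sigma\,d\sigma=\frac{\prod_{j<l}S(a_j+a_l)}{S(a_1+a_2+a_3+a_4)} .$$
Taking the parameters $a\pm i\tau$ and $a'\pm i\tau'$ gives the semigroup law
$$P_aP_{a'}=P_{a+a'}\qquad(a+a'<\pi).\tag{4}$$

**Lemma 4.** For small $\varepsilon$, $R_a$ is analytic and polynomially bounded on $\Sigma^3$. For real $s,\tau>0$,
$$\frac1{2\pi i}\int_{\mathcal C}e^{ux}R_a(s,u,v)\,du=f_a(x).\tag{5}$$

*Proof.* On $\Sigma^3$ we have $|\arg m|\le\pi/4+\varepsilon$ and $|\arg(u/m)|,|\arg(v/m)|\le3\pi/4+2\varepsilon$. Since $G_{\pi+a}$ is even in each variable, we may choose $\sigma,\tau$ with imaginary parts $\theta,\theta'\in[0,3\pi/4+2\varepsilon]$.

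A pole requires $\sigma+\tau$ or $\sigma-\tau$ to lie in $L=\{iy:|y|\ge\pi+a\}$. The point $\sigma-\tau$ is at distance at least $a$ from $L$. Suppose that $\sigma+\tau$ is within $\varepsilon$ of $L$. Then $\sin(\theta+\theta')\le-c(a)<0$, and
$$u\sin\theta'+v\sin\theta=m\cosh(\operatorname{Re}\sigma)\,\big(\sin(\theta+\theta')+O(\varepsilon)\big).$$
The real part of the left side is at least $-O(\varepsilon)|m|\cosh(\operatorname{Re}\sigma)$. This is a contradiction for small $\varepsilon$. So $\sigma\pm\tau$ stay uniformly away from the poles, and the growth bound on $S$ gives the first claim. The bounds are locally uniform in complex $a$, so they also hold for $\partial_aN_a$.

For real $s,\tau>0$, the function $R_a$ is analytic and polynomially bounded in $u\notin(-\infty,-m]$. If $\sin\lambda a\ne0$, collapse $\mathcal C$ onto this cut and apply (2). This gives (5).

If $a$ is a multiple of $\phi$, then $N_a$ is a polynomial in $(s,u,v)$ by (1) and (3), so $\int_{\mathcal C}e^{ux}N_a\,du=0$. By l'Hôpital's rule the left side of (5) is continuous in $a$, so (5) holds for these $a$ too. ∎

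Thus $\kappa_a$ is real analytic in $(t,x,r)$, symmetric in $(x,r)$, and continuous in $a$.

We use Laplace inversion in the following form. Suppose that the Laplace transform of $g\ge0$ on $\mathbb R_+^d$ is finite at positive arguments and extends analytically, with polynomial growth, to $\Sigma^d$. Then $g$ is a.e. given by the inversion integral over $\mathcal C^d$. To see this, divide the transform by a high power of each variable, invert on vertical lines, bend the lines to $\mathcal C$, and differentiate under the integral.

### 2.2 Identification with quantum disks

Let $\gamma=2/\sqrt\lambda$. Consider the two-pointed $\gamma$-quantum disk of weight $2a/\pi$. Let $k_a(t,x,r)$ be the joint density of its area multiplied by $2\sin\phi$ and of its two boundary lengths. This density exists by [BHSY, Lemma 3.4]. Write
$$(k*k')(t,x,r)=\int_0^t\!\int_0^\infty k(t',x,y)\,k'(t-t',y,r)\,dy\,dt'.$$
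We use three known results.

**(Q1)** The density of $\mathbb E\mu$ is a constant times $I[k_\alpha,k_\beta]$.

This is [BHSY, Theorem 3.8]. The weights there correspond to $a=(1-\gamma^2/4)(\pi/2\mp\theta)$, where $\theta$ is the imaginary geometry angle. These two values are $\alpha$ and $\beta$ by [ASY, Theorem 1.1]. Rescaling the area changes only the constant [BHSY, Lemma 3.11].

**(Q2)** $k_a*k_{a'}$ is a positive constant times $k_{a+a'}$. This follows from conformal welding [AHS, Theorem 2.2].

**(Q3)** For $a<\phi$, the Laplace transform of $k_a$ is a positive constant times $R_a$.

Indeed, [ARSZ, Theorem 1.3] and scaling state that
$$\int(1-e^{-st-ux-vr})\,k_{2\phi-a}=\text{const}\cdot m^{1-a/\phi}\,G_{\pi+2\phi-a}(\sigma,\tau).$$
By definition, the disk with parameter $a<\phi$ is a Poissonian chain of disks with parameter $2\phi-a$, run for a length distributed as a multiple of Lebesgue measure. Its Laplace transform is therefore a constant divided by the last display. Finally $G_{\pi+2\phi-a}=1/G_{\pi+a}$.

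**Lemma 5.** For every $a\in(0,\pi)$, $k_a=c_a\kappa_a$ a.e., for some $c_a>0$. Moreover $\kappa_a*\kappa_{a'}=\kappa_{a+a'}$ a.e. when $a+a'<\pi$.

*Proof.* We claim that for real $s,\tau>0$,
$$\iint e^{-st-vr}k_a(t,x,r)\,dt\,dr=c_af_a(x)\quad\text{for a.e. }x.\tag{6}$$
For $a<\phi$ this follows from (Q3), inversion in $u$, and (5). If (6) holds for $a$ and $a'$, then it holds for $a+a'$ by (Q2), Tonelli's theorem and (4). This proves (6) for all $a<\pi$.

By monotonicity, the left side of (6) is then finite for all $s,v>0$. By Lemma 4 it extends analytically to $\Sigma^2$ with polynomial growth. Inversion in $(s,v)$ gives $k_a=c_a\kappa_a$.

So (6) holds for $\kappa_a$ with constant $1$, and (4) gives the last assertion. ∎

### 2.3 The constant

Put $\zeta=x+re^{i\phi}$ and $h_t(\zeta)=t^{-\lambda-1}\operatorname{Im}(\zeta^\lambda)\,e^{-|\zeta|^2/2t}$.

**Lemma 6.** $\kappa_{\pi-\phi}(t,x,r)=h_t(\zeta)/2\pi$.

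*Proof.* With $K_\lambda$ the modified Bessel function, put
$$U(x,r)=\frac1{2\pi}\int_0^\infty e^{-st}h_t(\zeta)\,dt=\frac{m^\lambda}{\pi}K_\lambda(m|\zeta|)\sin(\lambda\arg\zeta).$$
Then $U_{xx}-2\cos\phi\,U_{xr}+U_{rr}=m^2\sin^2\!\phi\;U$ and $U(x,0)=0$. Hence $F(x)=\int_0^\infty e^{-vr}U\,dr$ satisfies
$$F''-2v\cos\phi\,F'+(v^2-m^2\sin^2\phi)F=U_r(x,0)=\frac{\lambda\sin\phi}{\pi x}\,m^\lambda K_\lambda(mx).$$

The function $f_{\pi-\phi}$ satisfies the same equation. This follows from (1) with $a=\pi-\phi$, together with
$$S(2\pi-2\phi)=\frac{\sqrt\lambda}{2\sin\phi},\qquad\int_0^\infty e^{-y\cosh\sigma}\sinh\sigma\sinh\lambda\sigma\,d\sigma=\frac{\lambda K_\lambda(y)}y .$$

Both $F$ and $f_{\pi-\phi}$ are $O(e^{-mx})$ at infinity. The characteristic roots of the equation have real part $v\cos\phi$, which exceeds $-m$ for small $\tau>0$. So $F=f_{\pi-\phi}$ on an open set of $(s,v)$. The lemma follows from uniqueness of Laplace transforms. ∎

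*Proof of Theorem 1.* By (Q1) and Lemma 5, the density is proportional to $I[\kappa_\alpha,\kappa_\beta]$. The kernels are nonnegative, real analytic and not identically zero, so they are positive a.e. Hence so is the density.

By Lemmas 5 and 6, for a.e. $x$,
$$\int_0^1I[\kappa_\alpha,\kappa_\beta](x,y)\,dy=\frac1{4\pi^2\sin\phi}\int_{0<\arg\zeta<\phi}h_x(\zeta)\,h_{1-x}(\zeta)\,d^2\zeta=\frac{2^\lambda\Gamma(\lambda)}{8\pi\sin\phi}.$$
The last step is an integration in polar coordinates. This gives the constant. ∎

*Proof of Corollary 2.* The recursion follows from (1), from $S(2a+4\phi)=4\sin a\sin(a+\phi)S(2a)$, and from continuity in $a$.

Let $p_t$ be the transition density of Brownian motion killed on leaving the wedge $0<\arg\zeta<\phi$. Consider $\frac12\partial_n\partial_{n'}p_t$, with inward normal derivatives taken at boundary points at distances $x$ and $r$ from the vertex. Call it $K$ if the points lie on different sides, and $J$ if they lie on the same side. By the method of images, $K$ is the stated sum over odd $l$, and $-J$ is the same expression summed over even $l$.

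Consider
$$U(ye^{i\vartheta})=\frac1{2\phi}\int_{\mathbb R}\frac{e^{-my\cosh\sigma}\,\sin\lambda\vartheta}{\cosh\lambda(\sigma-\tau)+\cos\lambda\vartheta}\,d\sigma .$$
This is a Poisson integral for the strip $0<\vartheta<\phi$. So $U$ is bounded, with boundary values $0$ at $\vartheta=0$ and $e^{-vy}$ at $\vartheta=\phi$. It solves $\Delta U=m^2U$, because
$$(\partial_y^2+y^{-1}\partial_y-m^2)\,e^{-my\cosh\sigma}=y^{-2}\partial_\sigma^2e^{-my\cosh\sigma}.$$
By the Feynman–Kac formula, its normal derivative at $x>0$ is $\iint e^{-st-vr}K\,dt\,dr$. Computing the same derivative directly, with one integration by parts and (3), gives $f_\phi(x)$. Hence $\kappa_\phi=K$.

Increasing both $x$ and $r$ by $\delta$ in $J$ is the same as moving the other side of the wedge outwards by $\delta\sin\phi$. Decompose the additional paths at their first visit to the old side, and let $\delta\to0$. The image formula provides domination, and we get $(\partial_x+\partial_r)J=\sin\phi\;K*K$. Since $\kappa_{2\phi}=K*K$, differentiating $J$ gives the second formula. ∎

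## 3. Walkers and the lower bounds in Theorem 3

### 3.1 Set-up

Let $(X,Y)$ be a Brownian excursion of duration $1$ and correlation $\rho$ in the quadrant. For $u\in(0,1)$, let $Z^u$ start from $0$ at time $u$ and solve
$$dZ=1_{Z>0}\,dY-1_{Z\le0}\,dX+(2q-1)\,dL,$$
where $L$ is its symmetric local time at $0$. We use three facts.

**(B1)** If $(X,Y)$ is replaced by an unconditioned Brownian motion, the equation has a pathwise unique strong solution, which is a skew Brownian motion. For the excursion, the solution is the same function of the increments [Bo1, Theorems 1.7 and 2.1].

**(B2)** The permuton $\mu$ is carried by the graph of a function. Almost surely, for a.e. $u<v$, the point with abscissa $u$ is lower than the point with abscissa $v$ if $Z^u(v)<0$, and higher if $Z^u(v)>0$ [Bo1, §3.1].

**(B3)** The law of the increments of the excursion on $[\delta,1-\delta]$ has density at most $C\delta^{-\lambda-1}$ with respect to Wiener measure. For $\delta=1/4$, this density is bounded away from $0$ on every bounded set of paths.

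To check (B3), map the quadrant linearly onto the wedge of angle $\phi$, so that the motion becomes standard. As $z\to0$, $p_t(z,\zeta)$ is asymptotic to a constant times $\operatorname{Im}(z^\lambda)h_t(\zeta)$. The density at a path $\omega$ is therefore
$$c\int h_\delta(\zeta)\,h_\delta\big(\zeta+\omega(1-2\delta)\big)\,1\{\zeta+\omega\text{ stays in the wedge}\}\,d^2\zeta ,$$
with $c$ independent of $\delta$. The lower bound is immediate, and the upper bound follows from Cauchy–Schwarz.

Unless stated otherwise, $(X,Y)$ is now unconditioned. By the Itô–Tanaka formula, $\xi=(1-q)\max(Z,0)+q\min(Z,0)$ solves
$$d\xi=1_{\xi>0}\,dB^++1_{\xi\le0}\,dB^-,\qquad B^+=(1-q)Y,\quad B^-=-qX.\tag{7}$$
Here $(B^+,B^-)$ is a non-degenerate planar Brownian motion. For independent components, this equation was studied by Le Jan and Raimond [LR].

A *walker* is a solution of (7), started at any place and time. All walkers use the same $B^\pm$. We write $\xi^u$ for the walker started from $0$ at time $u$.

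By (B1), finite families of walkers are strong Markov and satisfy Brownian scaling. Two walkers merge when they meet, so their order is preserved. Each walker is a martingale whose bracket grows at rate at most $1$, and its zero set is Lebesgue-null. Walkers on the same side of $0$ move in parallel. Considering the last zero before $t$ gives
$$\xi(t)\le\max\Big(\xi(0)+B_t^+,\ \max_{s\le t}(B_t^+-B_s^+)\Big).\tag{8}$$
Since $-\xi$ solves an equation of the same type, every estimate has a mirror image.

A *gap* is the interval between two walkers. It is *open* until they merge.

### 3.2 Producing all patterns at once

**Lemma 7.** There is $p=p(\rho,q)\in(0,1)$ with the following property. Let $k\ge2$ and $N=2k^2$. There is an event $H_k$, determined by the increments on $[0,N]$ and of probability at least $p^N$, on which:

- $|B^\pm|\le6k$ on $[0,N]$;
- for every $w\in\mathfrak S_k$ there are integers $1\le n_1<\dots<n_k\le N$ such that, for a.e. choice of $u_i\in[n_i-\frac12,n_i]$, the sign of $\xi^{u_i}(u_l)$ is that of $w(i)-w(l)$ for all $i<l$.

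*Proof.* Take walkers $\xi_0<\dots<\xi_k$, and call $(\xi_{j-1},\xi_j)$ gap $j$. A configuration is *good at $j$* if $-\xi_{j-1}$ and $\xi_j$ lie in $[1,2]$, and all other gaps have length in $[1,5]$.

Start from a configuration that is good at $j$, and let $j'=j\pm1\in\{1,\dots,k\}$. We claim that, with probability at least $p$, the following all hold:

- the configuration at time $1$ is good at $j'$;
- gap $j'$ contains $0$ throughout $[\frac12,1]$;
- throughout $[0,1]$ we have $\xi_0<0<\xi_k$, and all gaps have length at most $6$.

By symmetry take $j'=j+1$. Let $b\le9/2$ be the initial midpoint of gap $j+1$, and let $t_0=1/600$. Let $\mathbb Q$ be the Girsanov measure under which both $B^+$ and $B^-$ have drift $-b/t_0$ on $[0,t_0]$.

Under $\mathbb Q$, each process $\xi_i(t)-\xi_i(0)+bt/t_0$ is a martingale with bracket at most $t$. By Doob's inequality, with $\mathbb Q$-probability at least $1/2$, these martingales stay in $[-0.1,0.1]$ up to time $t_0$ for $i=j-1,j,j+1$. The density $d\mathbb Q/d\mathbb P$ is bounded in $L^2$, so this event has $\mathbb P$-probability at least $c$.

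On this event $\xi_{j-1}<0<\xi_{j+1}$ throughout, so only gaps $j$ and $j+1$ change length. At time $t_0$, gap $j$ has length in $[1.8,4.2]$, and $(-\xi_j,\xi_{j+1})\in[0.4,2.6]^2$.

After $t_0$, this pair is a non-degenerate planar Brownian motion until it leaves the quadrant, and no other gap changes length meanwhile. With probability at least $c$ it stays in $[0.1,3]^2$ until time $1$ and ends in $[1,2]^2$. This proves the claim.

Start from a fixed configuration that is good at $1$. Apply the claim $N$ times, moving back and forth between gaps $1$ and $k$. Let $H_k$ be the event that all steps succeed. The walkers $\xi_k$ and $\xi_0$ then follow $B^+$ and $B^-$, which gives the first property.

The route makes at least $k$ round trips. Choose $n_i$ in the $i$-th round trip so that step $n_i$ leads to gap $w(i)$. The walker $\xi^{u_i}$ starts in gap $w(i)$ and never leaves its closure. At time $u_l$, the point $0$ is inside gap $w(l)$. This gives the second property. ∎

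*Proof of the lower bounds in Theorem 3.* Rescale $[0,N]$ to $[\frac14,\frac34]$. On the rescaled event $H_k$ we have $|B^\pm|\le3$, so by (B3) it has probability at least $cp^N$ for the excursion. On this event, (B2) gives $\operatorname{occ}(w)\ge(4N)^{-k}$ for all $w\in\mathfrak S_k$. This proves the lower bound in (b).

Next cut $[\frac14,\frac34]$ into $\lceil kp^{-N}\rceil$ equal intervals. Under Wiener measure, the probability that the rescaled $H_k$ fails in all of them is at most $e^{-k}$. By Borel–Cantelli and (B3), almost surely for the excursion, it holds in one of them for every large $k$.

The $N$ rescaled windows $[n-\frac12,n]$ have length at least $e^{-Ck^2}$. Hence $\operatorname{occ}(w)\ge e^{-Ck^3}$ for all $w\in\mathfrak S_k$, which is the lower bound in (a).

Finally let $k=\lfloor c\sqrt{\log n}\rfloor$ with $c$ small. The windows then have length at least $n^{-1/2}$. With probability tending to $1$, each contains one of the $n$ sampled abscissas. This proves the lower bound in (c). ∎

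## 4. The upper bounds in Theorem 3

A typical pattern of size $k$ forces order $k$ walkers to cross $0$ order $k$ times without merging. We show that this has probability $e^{-ck^2}$, even when the walkers can be chosen from a very large family.

### 4.1 Coalescence estimates

**Lemma 8.** Start three walkers at $0$, $d$ and $R$, where $0<d\le R$. The probability that the first two have not merged when the third first hits $0$ is at most $C(d/R)\log^2(2R/d)$.

*Proof.* Let $\xi\le\xi'$ be the first two walkers. Then $D=\xi'-\xi$ is a nonnegative martingale.

Consider first any starting state with $\xi\le0\le\xi'$ and $D=1$. With positive probability, $|B_t^++2t|$ and $|B^-_t-2t|$ are at most $1/16$ on $[0,1]$. In that case (8) and its mirror image give $D(1)\le1/4$. Since $\sqrt D=\frac12(1+D)-\frac12(1-\sqrt D)^2$, we get $\mathbb E\sqrt{D(1)}\le\theta$ for a constant $\theta<1$.

Put $T_0=0$ and $D_i=D(T_i)$. Let $T_{i+1}$ be the first time $t\ge T_i+D_i^2$ at which $\xi\le0\le\xi'$. Scaling and optional stopping give
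$$\mathbb ED_i\le d,\qquad\mathbb E\sqrt{D_i}\le\theta^i\sqrt d .$$

At time $T_i+D_i^2$, the distance from $0$ to $[\xi,\xi']$ has conditional mean at most $CD_i$. The nearer walker then moves as a Brownian motion until it hits $0$. The tail of Brownian hitting times therefore gives
$$\mathbb E\big[1\wedge\tfrac{T_{i+1}-T_i}{t}\,\big|\,\mathcal F_{T_i}\big]\le C\big(1\wedge D_i/\sqrt t\big).$$
Put $x=d/\sqrt t$ and $T_\infty=\lim T_i$. Summing over $i$,
$$\mathbb P(T_\infty>t)\le C\sum_i\min(x,\theta^i\sqrt x)\le Cx\log(2+1/x).$$
In particular $T_\infty$ is finite. Since $D_i\to0$, the two walkers have merged by time $T_\infty$.

Take $t=R^2/(2\log(2R/d))$. The third walker hits $0$ before time $t$ with probability at most $d/R$, and the lemma follows. ∎

Consider a family of gaps with disjoint interiors. Say that it *survives $N$ sweeps* if there are times $t_1<\dots<t_{2N}$ such that:

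- all its endpoints are positive at $t_1,t_3,\dots$ and negative at $t_2,t_4,\dots$;
- all its gaps are open at $t_{2N}$.

**Lemma 9.** Let $M\ge3$ and $N\ge2$. From any initial positions, a given family of $M$ gaps survives $N$ sweeps with probability at most $e^{-cMN}$.

*Proof.* *Three walkers.* Take $\xi_1<\xi_2<\xi_3$, and let $E$ be the event that their two gaps survive $N$ sweeps.

From any state with $\xi_2=0$, there is probability at least $c$ of a merger before both outer walkers have hit $0$. To see this, use scaling and symmetry to assume $\xi_1=-1$ and $\xi_3\ge1$. With probability at least $c(\delta)$, $B^-$ reaches $1$ before $|B^+|$ reaches $\delta$. At that time $\xi_1=0$, $\xi_3\ge1-\delta$, and $0\le\xi_2\le2\delta$ by (8). For a small fixed $\delta$, Lemma 8 shows that $\xi_1$ and $\xi_2$ then merge before $\xi_3$ hits $0$ with probability at least $1/2$.

Start a trial at a zero of $\xi_2$, end it when both outer walkers have hit $0$, and repeat. On $E$, each walker vanishes in every interval $(t_i,t_{i+1})$. So at least $N-1$ trials end without a merger, and $\mathbb P(E)\le(1-c)^{N-1}$.

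*Independence.* The lower endpoints of open gaps with disjoint interiors are distinct. Form $\lfloor M/3\rfloor$ disjoint triples of consecutive lower endpoints, with corresponding events $E_1,E_2,\dots$. It suffices to show that $\mathbb P(\bigcap E_g)=\prod\mathbb P(E_g)$. The argument is in the spirit of Knight's theorem on orthogonal martingales.

Fix one triple, and let $Q_t=\mathbb P(E\mid\mathcal F_t)$ in the Brownian filtration. This is a continuous martingale with absolutely continuous bracket. For rational $s$, let $T_s$ be the first time $t\ge s$ with $0\in[\xi_1,\xi_3]$. It is almost surely finite.

On $[s,T_s)$ the triple moves rigidly and keeps its sign. So its position at $T_s$, and the number of alternations achieved by then, are $\mathcal F_s$-measurable. By the strong Markov property $Q_{T_s}$ is $\mathcal F_s$-measurable, and hence $Q$ is constant on $[s,T_s]$. Since zero sets of walkers are Lebesgue-null, $d\langle Q\rangle$ is carried by $\{t:\xi_1<0<\xi_3\}$.

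These sets of times are disjoint for different triples. The corresponding bounded martingales are therefore pairwise orthogonal, and their product is a martingale. This gives the product formula. ∎

A direct union bound over families of $M$ gaps among $n$ walkers would lose a factor $n^M$. The next lemma loses only a factor $n$. This is what leads to the exponent $k^3$.

**Lemma 10.** Let $M$ be large and $\eta=e^{-M^2}$. Start at most $n$ walkers at points $z_1<z_2<\cdots$ of $[-1/\eta,1/\eta]$. Call gap $i$ *wide* if $d_i=z_{i+1}-z_i\ge\eta^2$. The probability that some $M$ wide gaps survive $M$ sweeps is at most $ne^{-cM^2}$.

*Proof.* At least $M'=\lfloor(M-1)/2\rfloor$ of these gaps start on the same side of $0$. We treat the positive side; the other is handled in the same way. Fix their indices $i_1<\dots<i_{M'}$, and let $T_j$ be the first zero of walker $i_j$.

Until $T_j$, all walkers with index at least $i_j$ move in parallel. So at time $T_j$ the walkers $i_j$, $i_j+1$ and $i_{j+1}$ are at $0$, $d_{i_j}$ and $z_{i_{j+1}}-z_{i_j}$.

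Survival requires that gap $i_j$ be open at $T_{j+1}$ for every $j<M'$, and that the gaps survive $M-1$ sweeps after $T_{M'}$. By Lemmas 8 and 9 and the strong Markov property, this has probability at most
$$e^{-cM^2}\prod_{j<M'}\frac{CM^4\,d_{i_j}}{z_{i_{j+1}}-z_{i_j}} .$$
For every index $l$,
$$\sum_{i<l,\ i\text{ wide}}\frac{d_i}{z_l-z_i}\le\int_0^{2/\eta}\frac{dy}{\max(y,\eta^2)}\le CM^2 .$$
Sum over $i_1$, then over $i_2$, and so on. There are at most $n$ choices of the last index. The total is at most $n(CM^6)^Me^{-cM^2}$, which proves the lemma. ∎

### 4.2 A configuration that samples avoid

An *$M$-weave* in a permutation consists of three groups of entries, each entirely to the left of the next:

1. entries with values $a_0<\dots<a_M$, in any order;
2. $2M$ entries which, from left to right, are alternately below $a_0$ and above $a_M$;
3. for each $1\le i\le M$, an entry with value between $a_{i-1}$ and $a_i$.

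**Proposition 11.** There is $c_0>0$ such that, for all large $M$ and all $n$,
$$\mathbb P(\Pi_n\text{ has an }M\text{-weave})\le n^2e^{-c_0M^2}.$$

*Proof.* Let $u_1<\dots<u_n$ be the sampled abscissas. They are ordered uniform variables, independent of the driving path.

Suppose there is a weave, and let $u_j$ be the last abscissa in its first group. Consider the gaps between consecutive distinct positions of $\xi^{u_1},\dots,\xi^{u_j}$ at time $u_j$.

By (B2), at the time of the $i$-th entry of the third group, the walkers of $a_{i-1}$ and $a_i$ are negative and positive respectively. So one of our gaps between these two walkers contains $0$ at that time. This gives $M$ different gaps. They are all open until after the second group, and by (B2) the second group sweeps them $M$ times. Thus a weave implies the following event.

> $A$: for some $j$, there are $M$ gaps at time $u_j$ that survive $M$ sweeps, and each of them contains $0$ at a later sample time.

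We bound $\mathbb P(A)$ first under Wiener measure. Let $\eta=e^{-M^2}$. Since $|Z^u|$ is a reflected Brownian motion, $\mathbb P(|\xi^u(v)|<\eta)\le C\eta/\sqrt{v-u}$. This bound is integrable in $(u,v)$. So, outside an event of probability $Cn^2\eta$,
$$\eta\le|\xi^{u_i}(u_l)|\le1/\eta\qquad\text{for all }i<l.$$

Gap lengths are nonnegative martingales. So, outside a further event of probability $n^2\eta$, no gap that is shorter than $\eta^2$ at a sample time later reaches length $\eta$.

Outside these two events, the gaps in $A$ are wide at time $u_j$. Applying Lemma 10 at each $u_j$ gives $\mathbb P(A)\le Cn^2e^{-cM^2}$.

For the excursion, (B3) now gives $\mathbb P(A)\le2n\delta+C\delta^{-\lambda-1}n^2e^{-cM^2}$. Take $\delta=e^{-cM^2/(\lambda+2)}$. ∎

Put $M=\lfloor k/100\rfloor$ and $s=\lfloor k/200\rfloor$. Define $\mathcal G_k$ as the set of $w\in\mathfrak S_k$ that still contain an $M$-weave after any deletion of at most $s$ entries.

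**Lemma 12.** $|\mathcal G_k|/k!\to1$.

*Proof.* Take a uniform $w$. Cut the positions into thirds, and do the same with the values. Split each middle third into disjoint pairs of consecutive integers.

Call a pair of positions $(i,i+1)$ good if $w(i)$ is in the bottom third and $w(i+1)$ is in the top third. Call a pair of values $(a,a+1)$ good if $a$ occurs in the left third and $a+1$ occurs in the right third.

Each of the two counts of good pairs has mean $k/54+O(1)$ and variance $O(k)$. So both exceed $k/60$ with probability $1-O(1/k)$. After $s$ deletions, at least $M+1$ good pairs of each kind remain. The value pairs supply the first and third groups of a weave, and the position pairs supply the second. ∎

### 4.3 From avoidance to small density

The next lemma holds for any fixed permuton. Its choice of a maximal section is borrowed from the "spread" arguments for sunflowers [ALWZ].

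**Lemma 13.** Let $w\in\mathfrak S_k$, and let $s<k<\nu$ be integers. Suppose $\operatorname{occ}(w)\ge2(k/\nu)^s$. Then, with probability at least $1/6$, a sample of $k\nu$ points contains a pattern obtained from $w$ by deleting at most $s$ entries.

*Proof.* Put $\theta=k/\nu$. For $J\subset\{1,\dots,k\}$ and points $x_J=(x_j)_{j\in J}$, let $g(x_J)$ be the probability that $x_J$ and $k-|J|$ independent sample points together form $w$. Choose $(J,x_J)$ so that $\theta^{|J|}g(x_J)$ is at least half of its supremum.

Comparison with $J=\emptyset$ gives $\theta^{|J|}\ge\theta^s$, so $|J|\le s$. Comparison with larger sets gives
$$g(x_J,y_I)\le2\theta^{-|I|}g(x_J)\qquad\text{for all }I\subset J^c\text{ and all }y_I .$$

Take $k'=k-|J|$ disjoint batches of $\nu$ sample points. Let $T$ count the tuples, with one point from each batch, that form $w$ together with $x_J$. Then $\mathbb ET=\nu^{k'}g(x_J)>0$. Sorting pairs of tuples by the set $I$ of batches in which they agree gives
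$$\mathbb ET^2\le\sum_I\nu^{2k'-|I|}\int g(x_J,y_I)^2\,d\mu^{\otimes I}\le2(\mathbb ET)^2\sum_I(\nu\theta)^{-|I|}\le2e\,(\mathbb ET)^2 .$$
Hence $\mathbb P(T>0)\ge1/(2e)>1/6$. ∎

*Proof of the upper bounds in Theorem 3.* Every $w\in\mathcal G_k$ has an $M$-weave. Proposition 11 with $n=k$ gives the upper bound in (b).

If $k=\lceil C\sqrt{\log n}\rceil$ with $C$ large, the same proposition shows that $\Pi_n$ contains no member of $\mathcal G_k$, with probability tending to $1$. This gives the upper bound in (c).

For (a), take $\nu=\lceil e^{c_0M^2/4}\rceil$. By Proposition 11, the probabilities that $\Pi_{k\nu}$ has an $M$-weave are summable in $k$. By Markov's inequality and Borel–Cantelli, almost surely, for all large $k$,
$$\mathbb P(\Pi_{k\nu}\text{ has an }M\text{-weave}\mid\mu)<1/6 .$$
Lemma 13 and the definition of $\mathcal G_k$ then give
$$\operatorname{occ}(w)<2(k/\nu)^s\le e^{-ck^3}$$
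for all $w\in\mathcal G_k$ simultaneously. ∎
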